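\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{I}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\point}[1]{\smallskip\noindent$\bullet$\ \emph{#1.}\ }

\title[Magnetic ground energy in polyhedral domains]{Magnetic ground energy in polyhedral domains:\\ a short proof with remainder $h^{4/3}$}
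\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnaillie-No\"el, Dauge and Popoff showed that the first Neumann eigenvalue of a semiclassical magnetic Laplacian in a polyhedral domain is given, to leading order, by the lowest energy of its tangent problems. Their remainder is $O(h^{5/4})$, and $O(h^{4/3})$ from above if the potential has three bounded derivatives. We give a short variational proof that uses no spectral information on the tangent problems. It yields $O(h^{4/3})$ on both sides with only two bounded derivatives. The tools are an IMS formula with phases and an elementary fact on linear inequalities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction. Main result}

Let $\Omega\subset\R^n$ be a bounded domain, $\bA$ a real vector field on $\overline\Omega$, and $\bB=\operatorname{curl}\bA$ its magnetic field. For $h>0$, the ground energy of $(-ih\nabla+\bA)^2$ with Neumann conditions is
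\[
 \lambda_h(\bA,\Omega)=\inf_{0\ne u\in H^1(\Omega)}
 \frac{\|(-ih\nabla+\bA)u\|^2_{L^2(\Omega)}}{\|u\|^2_{L^2(\Omega)}}\,.
\]
We take $\Omega$ polyhedral, with possibly curved faces and edges (Definition~\ref{D:poly}). The case of interest is $n=3$, but the dimension plays no role in the proof.

\subsection{Asymptotic formula with remainder}
We assume that $\bA\in W^{2,\infty}(\overline\Omega)$: the field $\bA$ and its differential are continuous on $\overline\Omega$, and its second derivatives are bounded in $\Omega$. At each $x\in\overline\Omega$, the domain has a tangent cone $\Pi_x$ and the potential has a linear part $\bA_x(y)=\rd\bA(x)y$. Let $E(\bA_x,\Pi_x)$ be the bottom of the Neumann spectrum of $(-i\nabla+\bA_x)^2$ on $\Pi_x$. By gauge invariance it depends only on $\bB(x)$ and $\Pi_x$. The lowest local energy is
\begin{equation}\label{E:sE}
 \sE(\bB,\Omega)=\inf_{x\in\overline\Omega}E(\bA_x,\Pi_x).
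\end{equation}
Our result, proved in Theorems~\ref{T:up} and~\ref{T:low}, is that for every $\bA\in W^{2,\infty}(\overline\Omega)$ and every $h>0$,
\begin{equation}\label{E:main}
 \big|\lambda_h(\bA,\Omega)-h\,\sE(\bB,\Omega)\big|
 \le C(\Omega)\,\|\bA\|_{W^{2,\infty}(\Omega)}^{2/3}\;h^{4/3}.
\end{equation}

Since $t^{2/3}\le1+t^2$, this contains the three estimates which form the main theorem of Bonnaillie-No\"el, Dauge and Popoff \cite[Theorems 6.1, 6.3 and 7.1]{BDP13}. These state that, for $n=3$, $h$ small and $\bB$ without zeros,
\begin{align}
 |\lambda_h(\bA,\Omega)-h\,\sE(\bB,\Omega)|
 &\le C(\Omega)\big(1+\|\bA\|^2_{W^{2,\infty}(\Omega)}\big)\,h^{5/4},\label{E:old1}\\
 \lambda_h(\bA,\Omega)-h\,\sE(\bB,\Omega)
 &\le C(\Omega)\big(1+\|\bA\|^2_{W^{3,\infty}(\Omega)}\big)\,h^{4/3}.\label{E:old2}
\end{align}
Moreover \eqref{E:main} improves the lower bound, removes the third derivative from \eqref{E:old2}, and allows $\bB$ to vanish.

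The gain comes from one step. Localizing to balls of radius $r$ costs $h^2r^{-2}$, and straightening the boundary there costs $hr$. On such a ball the potential differs from its affine part by a field $\ba=O(r^2)$. The usual Cauchy--Schwarz estimate of the cross term containing $\ba$ costs $h^{1/2}r^2$, which leads to $h^{5/4}$. We write $\ba$ instead as an average of $2n$ \emph{constant} vectors with variable weights. A constant vector is a pure gauge, and the cross terms cancel exactly in the average. The cost drops to $r^4+h^2r^{-2}$, and for $r=h^{1/3}$ all the errors have size $h^{4/3}$.

\subsection{Contents of the paper}
Section~\ref{S:art} reviews earlier work and the origin of the tools. In Section~\ref{S:geo} we match small balls in $\Omega$ with small balls in the tangent cones. In Section~\ref{S:model} we compare the corresponding energies. The upper and lower bounds follow in Sections~\ref{S:up} and~\ref{S:low}, by reading this comparison in its two directions. The appendix proves the lemma on linear inequalities. No result from the literature on magnetic Laplacians is used in the proofs.

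\subsection{Notations}
The letter $C$ denotes constants depending only on $\Omega$, and $\cB(x,r)$ is an open ball. We set $M=\|\bA\|_{W^{2,\infty}(\Omega)}$ and exclude the trivial case $M=0$.

For an open set $\cO$ and a potential $\bA$ that is bounded on bounded sets, consider the Rayleigh quotient $\|(-i\nabla+\bA)u\|^2/\|u\|^2$. We write $E(\bA,\cO)$ for its infimum over the nonzero $u\in L^2(\cO)$ such that $(-i\nabla+\bA)u\in L^2(\cO)$. If $W\subset\R^n$ is open and bounded, we write
\[
 \mu(\bA,\cO;W)
\]
for its infimum over the nonzero $u\in H^1(\cO\cap W)$ which vanish outside a compact subset of $W$. This number depends only on $W$, on $\cO\cap W$ and on the values of $\bA$ there. It is $+\infty$ if $\cO\cap W=\emptyset$. Extension by zero and multiplication by $e^{-i\xi\cdot x}$ give, respectively,
\begin{align}
 &E(\bA,\cO)\le\mu(\bA,\cO;W)\le\mu(\bA,\cO;W')&&\text{if }W'\subset W,\label{E:mono}\\
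 &\mu(\bA+\xi,\cO;W)=\mu(\bA,\cO;W)&&\text{if $\xi\in\R^n$ is constant}.\label{E:gauge}
\end{align}

\section{State of the art}\label{S:art}

\subsection{Smooth domains and polygons}
In the absence of boundary, Helffer and Mohamed \cite{HeMo96} placed $\lambda_h-h\sE$ between $-Ch^{5/4}$ and $Ch^{4/3}$. For smooth domains in $\R^3$, the leading term goes back to Lu and Pan \cite{LuPan00}, and the same two remainders are known, see \cite[Theorem 9.1.1]{FoHe10} and \cite[Remark 6.2]{HeMo04}. For curvilinear polygons, Bonnaillie \cite{Bo05} obtained $-Ch^{5/4}$ and $Ch^{9/8}$.

For a constant field in a smooth domain of $\R^3$, Helffer and Morame \cite[Theorems 1.1 and 1.2]{HeMo04} proved the two-sided bound $O(h^{4/3})$, and found a nonzero term of this order under generic assumptions. Hence the exponent in \eqref{E:main} cannot be increased. We do not claim that the lower bound alone is optimal.

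\subsection{Polyhedral domains}
The proof of \eqref{E:old1}--\eqref{E:old2} in \cite{BDP13} starts with a spectral study of the tangent problems, organized by singular chains. It relies on earlier work on half-spaces and on wedges, notably \cite{Po15}. This study produces generalized eigenfunctions that decay in one, two or three directions, and shows that the infimum \eqref{E:sE} is attained. The upper bounds come from ``sitting'' and ``sliding'' quasimodes, and \eqref{E:old2} takes a different argument for each type of decay. The lower bound uses a covering built by induction on the dimension. The memoir \cite{BDP16} extends this scheme to domains with conical points. We know of no other proof.

That analysis is not needed here. It has other consequences which we do not reprove, such as sharper upper bounds in the case of concentration at a corner.

\subsection{Origin of the tools}\mbox{}

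\point{Localization} The IMS formula is classical \cite{CFKS87}. So is the use of averaging to find one ball of low energy, see for instance Lieb \cite{Li83}. The change of variables in Proposition~\ref{P:comp} is the standard one, as in \cite[\S6.1]{BDP13}.

\point{Averages of gauges} Mixed states with a prescribed current are studied in density functional theory. Csirik, Laestadius and Tellgren \cite{CLT24} bound their kinetic energy using the square of the velocity field and the size of its gradient. Csirik, Laestadius, Penz and Tellgren \cite[Lemma C.1]{CLPT26} shift a current by combining six momentum kicks along the coordinate directions, with weights depending on the position. This is the device of Lemma~\ref{L:pert} below. In a related spirit, Cornean and Purice \cite{CoPu15} average over cut-off functions carrying phases to prove Lipschitz bounds for magnetic spectral edges. We have not seen such averages used for the present asymptotics.

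\point{Geometry} The fact on linear inequalities is Hoffman's error bound \cite{Ho52}. The idea of translating a trial function along a face or an edge is the sliding of \cite{BDP13}. Here it is applied to arbitrary functions supported in a ball.

\section{Polyhedral domains and their conical charts}\label{S:geo}

\subsection{Domains and tangent cones}

\begin{definition}\label{D:poly}
A \emph{polyhedral cone} is a nonempty open set $\Pi\subset\R^n$, invariant under positive dilations and equal to the interior of its closure, whose boundary lies in finitely many hyperplanes $\{\nu_i\cdot y=0\}$, $|\nu_i|=1$.

A bounded domain $\Omega$ is \emph{polyhedral} if for each $x\in\overline\Omega$ there are a polyhedral cone $\Pi_x$ and a $C^2$ diffeomorphism $\varphi$, defined on an open neighborhood $V$ of $0$, such that
\begin{equation}\label{E:chart}
 \varphi(0)=x,\qquad \rd\varphi(0)=\Id,\qquad \varphi(V\cap\Pi_x)=\varphi(V)\cap\Omega .
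\end{equation}
\end{definition}

This includes the polyhedral domains of \cite[\S3.3]{BDP13}, whose tangent cones have plane faces and no slits. Condition \eqref{E:chart} determines $\Pi_x$ among open cones. Indeed, the transition map $\psi$ between two such charts satisfies $y=\lim_{t\to0^+}\psi(ty)/t$, so the complement of either cone is contained in the (closed) complement of the other.

Let $\Pi$ be a polyhedral cone, and let $s(y)=(\sign\nu_i\cdot y)_i$, with entries in $\{-1,0,1\}$. Then
\begin{equation}\label{E:sign}
 \text{whether $y$ belongs to $\Pi$ depends only on $s(y)$.}
\end{equation}
To see this, note that the hyperplanes cut $\R^n$ into open convex chambers, each contained in $\Pi$ or disjoint from it. As $\Pi$ is the interior of its closure, $y\in\Pi$ if and only if all the chambers adherent to $y$ lie in $\Pi$. The list of these chambers depends only on $s(y)$.

For $z\in\R^n$ let
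\[
 T_z=\{v\in\R^n:\ z+tv\in\Pi\ \text{ for all small }t>0\}.
\]
We say that $z$ \emph{sees} a set $Y$ if $\sign\nu_i\cdot y=\sign\nu_i\cdot z$ for all $y\in Y$ and all $i$ such that $\nu_i\cdot z\ne0$. In that case $s$ is constant on each segment $(z,y]$, and \eqref{E:sign} gives
\begin{equation}\label{E:see}
 z+t(y-z)\in\Pi\iff y-z\in T_z\qquad(y\in Y,\ 0<t\le1).
\end{equation}
Every point sees a neighborhood of itself. Hence $T_z$ is an open cone, and $\Pi$ coincides with $z+T_z$ near $z$.

\subsection{Balls in a polyhedral cone}

\begin{lemma}\label{L:cone}
There is a constant $K_\Pi$ such that the following holds for all $r>0$.
\begin{enumerate}
\item[(a)] For every $y\in\R^n$ there is a point $z$ which sees $\cB(y,r)$ and satisfies $|y-z|\le K_\Pi r$.
\item[(b)] For all $z,w\in\R^n$ there is a point $y$ such that $z$ sees $\cB(y,r)$, $|y-z|\le K_\Pi r$, and
\[
 y-z+v\in T_z\iff w+v\in T_z\qquad(|v|<r).
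\]
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L:Hoffman} to the vectors $\pm\nu_i$: if a system of linear equations and inequalities with these normals is solvable, and a point satisfies each condition up to an error $r$, then there is a solution within distance $K_\Pi r$ of that point.

(a) Consider the system in the unknown $z$
\[
 \nu_i\cdot z=0\ \text{ if }|\nu_i\cdot y|<r,\qquad
 (\sign\nu_i\cdot y)\,\nu_i\cdot z\ge0\ \text{ otherwise}.
\]
It has the solution $0$, and $y$ satisfies it up to $r$. So it has a solution $z$ with $|y-z|\le K_\Pi r$. If $\nu_i\cdot z\ne0$, then $\nu_i\cdot y$ has the same sign and $|\nu_i\cdot y|\ge r$. Thus $z$ sees $\cB(y,r)$.

(b) Let $I=\{i:\ \nu_i\cdot z=0,\ |\nu_i\cdot w|<r\}$. For $i\notin I$, let $\sigma_i$ be the sign of $\nu_i\cdot z$ if this number is nonzero, and the sign of $\nu_i\cdot w$ otherwise. Consider the system in the unknown $y$
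\[
 \nu_i\cdot y=\nu_i\cdot w\ \text{ if }i\in I,\qquad
 \sigma_i\,\nu_i\cdot y\ge r\ \text{ otherwise}.
\]
It has the solution $w+tz$ for all large $t$, and $z$ satisfies it up to $r$. So it has a solution $y$ with $|y-z|\le K_\Pi r$, and the inequalities show that $z$ sees $\cB(y,r)$. For $|v|<r$, the value of $s(y+v)$ is the same for all solutions. By \eqref{E:see}, \eqref{E:sign} and dilation invariance,
\[
 y-z+v\in T_z\iff y+v\in\Pi\iff w+v+tz\in\Pi\ \text{ for large }t\iff w+v\in T_z.\qedhere
\]
\end{proof}

\subsection{Conical charts}
We now transport Lemma~\ref{L:cone} to $\Omega$.

\begin{definition}\label{D:conical}
Fix $L>0$ and let $0<\rho\le1/(2L)$. A \emph{conical chart} of radius $\rho$ at $x\in\overline\Omega$ is a pair $(\Phi,W)$, made of a $C^2$ diffeomorphism $\Phi$ defined on $\cB(0,\rho)$ and an open set $W\subset\cB(0,\rho)$, such that
\begin{gather}
 \Phi(0)=x,\qquad\rd\Phi(0)=\Id,\qquad|\rd^2\Phi|\le L,\label{E:con1}\\
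 \Phi(ty)\in\Omega\iff y\in\Pi_x\qquad(y\in W,\ 0<t\le1).\label{E:con2}
\end{gather}
The set $W$ need not contain $0$.
\end{definition}

\begin{proposition}\label{P:geo}
There are $L,K,r_0>0$, depending only on $\Omega$, such that for $0<r\le r_0$ and for every ball $\cB\subset\R^n$ of radius $r$:
\begin{enumerate}
\item[(a)] If $\cB$ meets $\Omega$, then $\cB\subset\Phi(W)$ for some conical chart $(\Phi,W)$ of radius $Kr$.
\item[(b)] For every $x\in\overline\Omega$ there are a vector $p$ and a conical chart $(\Phi,\cB+p)$ of radius $Kr$ at $x$, such that $\Pi_x\cap(\cB+p)=(\Pi_x\cap\cB)+p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness, we can fix finitely many triples $(\varphi,V,\Pi)$ as in \eqref{E:chart}, and constants $\delta>0$ and $c\ge1$, with two properties. First, $\rd\varphi$, $(\rd\varphi)^{-1}$ and $\rd^2\varphi$ are bounded by $c$ on $V$. Second, each point of $\overline\Omega$ can be written $\varphi(z)$ with $\cB(z,2\delta)\subset V$, for one of the triples.

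Given $z\in\overline\Pi$ with $\cB(z,\delta)\subset V$, set
\begin{equation}\label{E:Phi}
 x=\varphi(z),\qquad J=\rd\varphi(z),\qquad\Phi(y)=\varphi(z+J^{-1}y)\quad\text{for }|y|<\delta/c .
\end{equation}
Then \eqref{E:con1} holds with $L=c^3$, and $\Pi_x=JT_z$ by uniqueness of the tangent cone. By \eqref{E:see}, condition \eqref{E:con2} holds as soon as $z$ sees $z+J^{-1}W$. Take $K=2c^2(1+\max K_\Pi)$, and $r_0$ such that $Kr_0\le\min(\delta/c,1/(2L))$.

(a) Pick a point $\varphi(y)\in\cB\cap\Omega$, with $\cB(y,2\delta)\subset V$. The bound on $(\rd\varphi)^{-1}$ gives $\cB\subset\varphi(\cB(y,2cr))$. Lemma~\ref{L:cone}(a), with radius $2cr$, provides a point $z$. It lies in $\overline\Pi$, because $y\in\Pi$ and $s$ is constant on $(z,y]$. Take $\Phi$ as in \eqref{E:Phi} and $W=J(\cB(y,2cr)-z)$.

(b) Write $x=\varphi(z)$, take $\Phi$ as in \eqref{E:Phi}, and write $\cB=\cB(Jw,r)$, so that $J^{-1}\cB\subset\cB(w,cr)$. Lemma~\ref{L:cone}(b), with radius $cr$, provides a point $y$. Take $p=J(y-z-w)$ and $W=\cB+p$. Then $z+J^{-1}W\subset\cB(y,cr)$, and the equivalence in that lemma gives $\Pi_x\cap W=(\Pi_x\cap\cB)+p$.

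In both cases $z$ sees $z+J^{-1}W$, and $W\subset\cB(0,Kr)$.
\end{proof}

\section{Comparison with the model problems}\label{S:model}

\subsection{An IMS formula with phases}
Let $(\chi_m)$ be a locally finite family of real $C^1$ functions, and let $\xi_m\in\R^n$ be constant vectors. Assume that $\sum_m\chi_m^2=1$, and set $\ba=\sum_m\chi_m^2\,\xi_m$. Then, for $u$ locally in $H^1$, we have almost everywhere
\begin{multline}\label{E:IMS}
 \sum_m\big|(-i\nabla+\bA+\xi_m)(\chi_mu)\big|^2\\
 =\big|(-i\nabla+\bA+\ba)u\big|^2
 +\Big(\sum_m\chi_m^2|\xi_m|^2-|\ba|^2+\sum_m|\nabla\chi_m|^2\Big)|u|^2 .
\end{multline}
Indeed, put $\eta_m=\chi_m(\xi_m-\ba)-i\nabla\chi_m$, so that
\[
 (-i\nabla+\bA+\xi_m)(\chi_mu)=\chi_m(-i\nabla+\bA+\ba)u+\eta_mu .
\]
In the sum of the squares the cross terms cancel, because $\sum_m\chi_m\eta_m=0$, and $\sum_m|\eta_m|^2$ is the bracket in \eqref{E:IMS}.

We use \eqref{E:IMS} twice. The first use is the classical one.

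\begin{lemma}[Localization]\label{L:loc}
There is a constant $C_n$, depending only on $n$, such that for all $\cO$, $\bA$ and $r>0$,
\[
 \inf_{w\in\R^n}\mu\big(\bA,\cO;\cB(w,r)\big)\le E(\bA,\cO)+C_nr^{-2}.
\]
\end{lemma}

\begin{proof}
Dilate a fixed periodic partition of unity, to obtain smooth functions $\chi_m$ compactly supported in balls of radius $r$, with $\sum\chi_m^2=1$ and $\sum|\nabla\chi_m|^2\le C_nr^{-2}$. Integrate \eqref{E:IMS} over $\cO$ with all $\xi_m=0$. If $\mu_0$ is the infimum in the statement, we get
\[
 \mu_0\|u\|^2=\mu_0\sum_m\|\chi_mu\|^2\le\|(-i\nabla+\bA)u\|^2+C_nr^{-2}\|u\|^2.\qedhere
\]
\end{proof}

\begin{lemma}[Change of potential]\label{L:pert}
Let $\varepsilon,\rho>0$, and let $\ba=(a_1,\dots,a_n)$ be a real $C^1$ field on $\cO\cap W$ such that $|\ba|\le\varepsilon$ and $\sum_j|\nabla a_j|^2\le\varepsilon^2\rho^{-2}$. Then
\[
 \mu(\bA,\cO;W)\le\mu(\bA+\ba,\cO;W)+4n^2\varepsilon^2+\rho^{-2},
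\]
and the same holds with $\bA$ and $\bA+\ba$ exchanged.
\end{lemma}

\begin{proof}
Let $(e_j)$ be the canonical basis. For the $2n$ indices $m=(j,\pm)$, set
\[
 \xi_{j,\pm}=\pm2n\varepsilon\,e_j,\qquad
 \chi_{j,\pm}=\Big(\frac1{2n}\Big(1\pm\frac{a_j}{2\varepsilon}\Big)\Big)^{1/2}.
\]
Then $\sum\chi_m^2=1$ and $\sum\chi_m^2\xi_m=\ba$. Since $\chi_{j,\pm}^2\ge1/(4n)$, we have $|\nabla\chi_{j,\pm}|^2\le|\nabla a_j|^2/(16n\varepsilon^2)$. So the bracket in \eqref{E:IMS} is at most $4n^2\varepsilon^2+\rho^{-2}$.

If $u$ is a trial function for $\mu$, so is each $\chi_mu$. By \eqref{E:gauge}, the integral of the left side of \eqref{E:IMS} is at least $\mu(\bA,\cO;W)\|u\|^2$. This proves the first inequality. For the second, replace $(\bA,\ba)$ by $(\bA+\ba,-\ba)$.
\end{proof}

\subsection{Linearization in a conical chart}

\begin{proposition}\label{P:comp}
Let $(\Phi,W)$ be a conical chart of radius $\rho$ at $x$. Set $\mu=\mu(\bA,\Omega;\Phi(W))$ and $\mu'=\mu(\bA_x,\Pi_x;W)$. Then
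\[
 \mu\le(1+C\rho)\,\mu'+C\big(M^2\rho^4+\rho^{-2}\big),
\]
and the same holds with $\mu$ and $\mu'$ exchanged.
\end{proposition}

\begin{proof}
On $\Phi^{-1}(\Omega)$ define $\widetilde\bA=\rd\Phi^\top\big(\bA\circ\Phi-\bA(x)\big)$. By \eqref{E:con2}, $\Phi$ maps $\Pi_x\cap W$ onto $\Omega\cap\Phi(W)$, so $u\mapsto u\circ\Phi$ is a bijection between the two sets of trial functions. The chain rule gives
\[
 (-i\nabla+\widetilde\bA)(u\circ\Phi)=\rd\Phi^\top\,\big[(-i\nabla+\bA-\bA(x))u\big]\circ\Phi .
\]
By \eqref{E:con1} we have $|\rd\Phi(y)-\Id|\le L|y|\le L\rho\le\frac12$, and by \eqref{E:gauge} the constant $\bA(x)$ has no effect. Hence each of the numbers $\mu$ and $\mu(\widetilde\bA,\Pi_x;W)$ is at most $1+C\rho$ times the other.

It remains to estimate $\ba=\widetilde\bA-\bA_x$. Let $S=\{ty:\ y\in\Pi_x\cap W,\ 0<t\le1\}$. For $y\in S$, the path $t\mapsto\Phi(ty)$ starts from $x$, stays in $\Omega$ for $0<t\le1$ by \eqref{E:con2}, and has length at most $2|y|$. Therefore
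\[
 |\bA(\Phi(y))-\bA(x)|+|\rd\bA(\Phi(y))-\rd\bA(x)|\le CM|y| .
\]
Inserting this and \eqref{E:con1} in
\[
 \partial_j\ba=(\partial_j\rd\Phi)^\top\big(\bA\circ\Phi-\bA(x)\big)
 +\rd\Phi^\top(\rd\bA\circ\Phi)\,\partial_j\Phi-\rd\bA(x)e_j ,
\]
we find $|\rd\ba(y)|\le CM|y|$ on $S$. As $\ba(ty)\to0$ when $t\to0$, integration along the segment gives $|\ba(y)|\le CM|y|^2$. We conclude by Lemma~\ref{L:pert} on $\Pi_x\cap W$, with $\varepsilon=CM\rho^2$.
\end{proof}

\subsection{Scaling and choice of the radius}\label{SS:scale}
Since $\Pi_x$ is a cone and $\bA_x$ is linear, a dilation shows that $E(t\bA_x,\Pi_x)=tE(\bA_x,\Pi_x)$ for $t>0$. Thus
\[
 \lambda_h(\bA,\Omega)-h\,\sE(\bB,\Omega)=h^2\big(E(\bA/h,\Omega)-\sE(\bB/h,\Omega)\big),
\]
and it suffices to prove \eqref{E:main} for $h=1$.

At an interior point $x$, a fixed test function gives $E(\bA_x/M,\R^n)\le C$. Hence $\sE(\bB,\Omega)\le CM$. The test function $1$ gives $E(\bA,\Omega)\le CM^2$. If $M\le r_0^{-3}$, both numbers lie in $[0,CM^{2/3}]$ and \eqref{E:main} holds. We may therefore assume that
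\begin{equation}\label{E:r}
 h=1\qquad\text{and}\qquad r:=M^{-1/3}\le r_0 .
\end{equation}
The remainder to be proved is then $CM^{2/3}=Cr^{-2}$. Note that
\begin{equation}\label{E:sizes}
 M^2r^4=r^{-2}\qquad\text{and}\qquad r\,\sE(\bB,\Omega)\le Cr^{-2}.
\end{equation}
In particular, for $\rho=Kr$ the additive error in Proposition~\ref{P:comp} is at most $Cr^{-2}$.

\section{Upper bound for the first eigenvalue}\label{S:up}

\begin{theorem}\label{T:up}
Let $\Omega$ be a polyhedral domain. There is a constant $C(\Omega)$ such that, for all $\bA\in W^{2,\infty}(\overline\Omega)$ and $h>0$,
\[
 \lambda_h(\bA,\Omega)\le h\,\sE(\bB,\Omega)+C(\Omega)\,\|\bA\|^{2/3}_{W^{2,\infty}(\Omega)}\,h^{4/3}.
\]
\end{theorem}

\begin{proof}
Assume \eqref{E:r}. Let $x\in\overline\Omega$, let $\cB$ be a ball of radius $r$, and let $(\Phi,\cB+p)$ be the chart of Proposition~\ref{P:geo}(b). Translation by $p$ maps $\Pi_x\cap\cB$ onto $\Pi_x\cap(\cB+p)$ and changes $\bA_x$ by a constant. So $\mu(\bA_x,\Pi_x;\cB+p)=\mu(\bA_x,\Pi_x;\cB)$ by \eqref{E:gauge}. Then \eqref{E:mono} and Proposition~\ref{P:comp} give
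\begin{equation}\label{E:up}
 E(\bA,\Omega)\le\mu\big(\bA,\Omega;\Phi(\cB+p)\big)\le(1+Cr)\,\mu(\bA_x,\Pi_x;\cB)+Cr^{-2}.
\end{equation}
Take the infimum over $\cB$, using Lemma~\ref{L:loc} in $\Pi_x$, and then the infimum over $x$. We obtain
\[
 E(\bA,\Omega)\le(1+Cr)\,\sE(\bB,\Omega)+Cr^{-2},
\]
and \eqref{E:sizes} completes the proof.
\end{proof}

\section{Lower bound for the first eigenvalue}\label{S:low}

\begin{theorem}\label{T:low}
Let $\Omega$ be a polyhedral domain. There is a constant $C(\Omega)$ such that, for all $\bA\in W^{2,\infty}(\overline\Omega)$ and $h>0$,
\[
 \lambda_h(\bA,\Omega)\ge h\,\sE(\bB,\Omega)-C(\Omega)\,\|\bA\|^{2/3}_{W^{2,\infty}(\Omega)}\,h^{4/3}.
\]
\end{theorem}

\begin{proof}
Assume \eqref{E:r}. Let $\cB$ be a ball of radius $r$ that meets $\Omega$. Proposition~\ref{P:geo}(a) gives a chart $(\Phi,W)$ at some $x\in\overline\Omega$ with $\cB\subset\Phi(W)$. By \eqref{E:mono} and Proposition~\ref{P:comp},
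\[
 \sE(\bB,\Omega)\le\mu(\bA_x,\Pi_x;W)\le(1+Cr)\,\mu(\bA,\Omega;\cB)+Cr^{-2}.
\]
Take the infimum over $\cB$, using Lemma~\ref{L:loc} in $\Omega$. We obtain
\[
 \sE(\bB,\Omega)\le(1+Cr)\,E(\bA,\Omega)+Cr^{-2}.
\]
Hence $E(\bA,\Omega)\ge(1-Cr)\,\sE(\bB,\Omega)-Cr^{-2}$, and \eqref{E:sizes} completes the proof.
\end{proof}

Estimate \eqref{E:main} is now established.

\begin{remark}
The proof did not use that the infimum \eqref{E:sE} is attained, but this fact from \cite{BDP13} follows from the same inequalities. Fix $x\in\overline\Omega$, and take $\Phi$ as in \eqref{E:Phi}. For small $\rho$, the pair $(\Phi,\cB(0,\rho))$ is a conical chart at $x$ whose image contains $\cB(x,\rho/2)$. Let $x'\in\overline\Omega$ be at a small distance $r>0$ from $x$, and let $\rho=(4K+2)r$. This image then contains the image of every chart of radius $Kr$ at $x'$. If $M=r^{-3}$, Proposition~\ref{P:comp} at $x$, followed by \eqref{E:up} and Lemma~\ref{L:loc} at $x'$, gives
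\[
 E(\bA_x,\Pi_x)\le(1+Cr)\,E(\bA_{x'},\Pi_{x'})+CMr .
\]
By homogeneity this holds for every value of $M$. So the local energy is lower semi-continuous on $\overline\Omega$, and it has a minimum.
\end{remark}

\appendix
\section{A technical lemma}

The following result is due to Hoffman \cite{Ho52}. We include the standard proof. An equation counts as two inequalities.

\begin{lemma}\label{L:Hoffman}
For each finite set $F\subset\R^n$ there is a constant $K_F$ with the following property. Let $P=\{y:\ f_i\cdot y\le b_i\text{ for all }i\}$ be a nonempty set defined by finitely many inequalities, with $f_i\in F$ and $b_i\in\R$. If $r>0$ and $f_i\cdot y\le b_i+r$ for all $i$, then $y$ is within distance $K_Fr$ of a point of $P$.
\end{lemma}

\begin{proof}
Let $y'$ be the point of $P$ nearest to $y$. Then $y-y'$ lies in the normal cone of $P$ at $y'$. This means that $y-y'=\sum c_if_i$ with $c_i\ge0$, where the sum runs over indices such that $f_i\cdot y'=b_i$. By Carath\'eodory's theorem for cones, we may take the $f_i$ in this sum linearly independent. As $F$ has finitely many independent subsets, $\sum c_i\le K_F|y-y'|$ with $K_F$ depending only on $F$. Hence
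\[
 |y-y'|^2=\sum c_i\,(f_i\cdot y-b_i)\le K_F\,r\,|y-y'| .\qedhere
\]
\end{proof}

\end{document}
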